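\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\dx}{\,\mathrm{d}}
\DeclareMathOperator{\linSpan}{span}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\duality}[2]{\left\langle #1 , #2 \right\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lattices in negative Sobolev and extrapolation spaces]
{A direct approach to the lattices in negative Sobolev and extrapolation spaces}
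\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Arora, Glück, and Schwenninger proved that the positive cone of
    $W^{-k,p}(\bbR^d)$ spans a KB-space which contains $L^p(\bbR^d)$ as a
    lattice ideal. We give a short proof: a single inequality for test
    functions shows that the span is an ideal in the lattice of Radon measures.
    The same proof removes all boundedness and boundary regularity assumptions
    from their result on domains.

    Their theorem on extrapolation spaces of positive semigroups also has a
    direct proof, which yields the lattice property whenever the underlying
    Banach lattice is Dedekind complete.
\end{abstract}


\maketitle

\section{Introduction}

Let $p \in (1,\infty)$ and let $k \ge 1$ be an integer. Every positive element
of the Sobolev space $W^{-k,p}(\bbR^d)$ is a positive distribution, and hence a
Radon measure. So the span of the positive cone sits inside a familiar vector
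lattice. A subspace of a vector lattice need not be a lattice, though, as
$W^{2,p}(\bbR^d) \subseteq L^p(\bbR^d)$ illustrates.

The main theorem of Arora, Glück, and Schwenninger \cite[Theorem~3.1]{AGS} says
that this span is a lattice, that it is a KB-space after an equivalent
renorming, and that it contains $L^p(\bbR^d)$ as a lattice ideal. Their proof,
the only one of the full statement that we know of, goes through an abstract
transfer theorem. The modulus is constructed as a weak${}^*$ cluster point of
moduli of mollifications, and the ideal property is derived from an extension
theorem for positive functionals in \cite{AGPS}. To treat bounded domains with
continuous boundary \cite[Theorem~3.2]{AGS}, they construct, in addition,
positive operators that move the support of a function away from the boundary.

In Section~\ref{section:sobolev} we replace all three steps with the elementary
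inequality~\eqref{eq:key}. It shows that the span is an \emph{ideal} of Radon
measures. Thus there is no modulus to construct, since it is the total
variation, and $L^p$ is an ideal in the span because it is already one in the
space of all measures. The KB-property is then an instance of Dini's theorem.
Apart from textbook measure theory and functional analysis, the only input is
one that \cite{AGS} also starts from: the cone of the predual Sobolev space is
generating. The boundary plays no role, so Theorem~\ref{thm:sobolev} covers
$\bbR^d$ and all other open sets with this property at once.

The ingredients have a history in potential theory. Estimating a measure by
means of Sobolev majorants of continuous functions is the idea behind the
functional capacities of Feyel and de~La~Pradelle \cite{FP} and of Attouch and
Picard \cite{AP} for spaces of first order. On $\bbR^d$, the positive measures
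in $W^{-k,p}$ are known to be those whose Bessel potential lies in $L^p$
\cite[Section~2.2]{AH}, a condition that passes to smaller measures. So we do
not claim the statement of Lemma~\ref{lem:solid} as new in those cases. Our
point is that the lemma has a short proof on open sets, with no capacities and
no description of the dual norm, and that the whole theorem follows from it.

The second result announced in \cite{AGS} concerns the cone that Bátkai, Jacob,
Voigt, and Wintermayr \cite{BJVW} introduced in the extrapolation space of a
positive semigroup on a Banach lattice $X$. Its span is a lattice if $X$ has
order continuous norm \cite[Theorem~4.1]{AGS}. In
Section~\ref{section:extrapolation} we obtain the modulus from an infimum in
$X$, for which Dedekind completeness is enough.

Section~\ref{section:abstract} supplies the lattice norms for both results. It
also contains a joint proof of the two transfer theorems
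\cite[Theorems~2.1 and~2.8]{AGS}, although the later sections do not use them.
No result of \cite{AGS} or \cite{AGPS} is assumed anywhere in this note.

\subsection*{Preliminaries on cones and lattices}

All spaces are real. An \emph{ordered Banach space} is a Banach space $Y$
ordered by a closed cone $Y_+$. We give $E := \linSpan(Y_+) = Y_+ - Y_+$ the
norm
\[
    \norm{y}_E := \inf\{\norm{a} + \norm{b} : a,b \in Y_+,\ y = a-b\},
\]
which dominates the norm of $Y$ and agrees with it on $Y_+$. This norm is
complete \cite[Lemma~2.2]{AN}. Indeed, an absolutely convergent series in $E$ is
the difference of two such series with positive terms; these converge in $Y$,
and then in $E$ because their tails are positive. An \emph{equivalent norm} on
$E$ always means one that is equivalent to $\norm{\,\cdot\,}_E$.

The cone of an ordered Banach space $X$ is \emph{generating} if it spans $X$. In
this case the Krein--\v{S}mulian theorem \cite[Theorem~2.37]{AT} provides a
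constant $C > 0$ such that
\begin{equation}
    \label{eq:majorant}
    \text{each } x \in X \text{ has a majorant } u \in X_+ \text{ with }
    \pm x \le u \text{ and } \norm{u} \le C \norm{x}.
\end{equation}
The dual $X'$ is ordered by the cone $X'_+$ of functionals that are non-negative
on $X_+$.

A subspace $I$ of a vector lattice is a \emph{lattice ideal} if it contains
every $x$ with $\modulus{x} \le \modulus{y}$ for some $y \in I$. Every lattice
ideal is a sublattice. A vector lattice is \emph{Dedekind complete} if all
non-empty sets that are bounded above have a supremum. A Banach lattice is
\emph{monotonically complete} if all increasing norm bounded nets of positive
vectors have a supremum, and a \emph{KB-space} if they converge in norm. Its
norm is \emph{order continuous} if the order bounded ones among these nets
converge in norm. Such a space is Dedekind complete, has weakly compact order
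intervals, and is a lattice ideal in its bidual \cite[Theorem~2.4.2]{MN}.

\section{Abstract results on the span of a cone}
\label{section:abstract}

Once the span of a cone is known to be a vector lattice, a suitable norm can be
written down explicitly.

\begin{proposition}
    \label{prop:norm}
    Let $Y$ be an ordered Banach space for which $E := \linSpan(Y_+)$ is a
    vector lattice.
    \begin{enumerate}[\upshape (a)]
        \item
        Suppose that $Y = X'$, where $X$ is an ordered Banach space with
        generating cone. Then an equivalent norm makes $E$ a monotonically
        complete Banach lattice, and a KB-space if $X$ is reflexive.

        \item
        Suppose that $S$ is a positive bounded linear bijection from $Y$ to a
        Banach lattice $F$. Then an equivalent norm makes $E$ a Banach lattice.
        If $F$ has order continuous norm or is a KB-space, then $E$ has the
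        same property.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Let $\rho$ be a seminorm on $Y$ that is increasing on $Y_+$ and satisfies
    $c_1 \norm{y} \le \rho(y) \le c_2 \norm{y}$ there, with $c_1,c_2 > 0$.
    Since $\modulus{a-b} \le a+b$ for $a,b \in Y_+$, we have
    \[
        c_1 \norm{y}_E
        \le \rho(y^+) + \rho(y^-)
        \le 2\rho(\modulus{y})
        \le 2 c_2 \norm{y}_E
        \qquad (y \in E).
    \]
    So $y \mapsto \rho(\modulus{y})$ is an equivalent lattice norm on $E$. It
    remains to choose $\rho$.

    (a)
    Let $B := \{u \in X_+ : \norm{u} \le 1\}$ and
    $\rho(\mu) := \sup_{u \in B} \modulus{\duality{\mu}{u}}$. This seminorm is
    increasing on $X'_+$, and~\eqref{eq:majorant} gives
    \begin{equation}
        \label{eq:rho}
        \rho(\mu) \le \norm{\mu} \le C \rho(\mu) \qquad (\mu \in X'_+).
    \end{equation}
    An increasing norm bounded net $(\mu_j)$ in $X'_+$ converges pointwise on
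    $X_+$, hence on $X$, and its limit $\mu \in X'_+$ is its supremum. If $X$
    is reflexive, then $B$ is weakly compact. The weakly continuous functions
    $\mu - \mu_j$ decrease to $0$ on $B$, so $\rho(\mu - \mu_j) \to 0$ by
    Dini's theorem.

    (b)
    As $S^{-1}$ is bounded, we can take $\rho(y) := \norm{Sy}$. The operator
    $S$ preserves monotonicity, order boundedness, and norm boundedness of
    nets. If $(y_j) \subseteq Y_+$ is increasing and $Sy_j \to Sy$ in $F$, then
    $y_j \to y$ in $Y$. Hence $y \ge y_j$ for all $j$, and
    $\rho(\modulus{y-y_j}) = \norm{Sy - Sy_j} \to 0$.
\end{proof}

This is all that Sections~\ref{section:sobolev} and~\ref{section:extrapolation}
require, and the reader may go there directly. For completeness, we now recover
the transfer theorems of \cite{AGS}. Here we keep the formula for the modulus
from that paper. What we add is that the compactness argument behind the
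formula also gives the ideal property, so that no extension theorem is needed.

\begin{theorem}
    \label{thm:transfer}
    Let $J \colon F \to Y$ and $R_n \colon Y \to F$, $n \ge 1$, be positive
    bounded operators between a Banach lattice $F$ and an ordered Banach space
    $Y$. Consider either of the following settings.
    \begin{enumerate}[\upshape (i)]
        \item
        $Y$ is the dual of an ordered Banach space with generating cone, $F$ is
        the dual of a Banach lattice, and $J$ is an adjoint operator. Both
        spaces carry the weak${}^*$ topology.

        \item
        $F$ has order continuous norm and there is a positive bounded linear
        bijection $S \colon Y \to F$. Both spaces carry the weak topology.
    \end{enumerate}
    If $JR_n y \to y$ for all $y \in Y$, then $E := \linSpan(Y_+)$ is a vector
    lattice, so that part~(a) or~(b), respectively, of
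    Proposition~\ref{prop:norm} applies. If also $R_n J f \to f$ for all
    $f \in F$, then $J$ is a lattice homomorphism onto a lattice ideal of $E$.
\end{theorem}

Setting~(i), applied to the adjoints of the operators in
\cite[Theorem~2.1]{AGS}, gives all parts of that theorem. Setting~(ii) gives
\cite[Theorem~2.8]{AGS}, with weak in place of strong convergence in the
hypothesis.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
    In the chosen topologies, $J$ is continuous and both cones are closed.

    \emph{Step 1: If $0 \le a_n \le b_n$ in $F$ or in $Y$ and $b_n \to b$, then
    $(a_n)$ has a cluster point.}
    The sequence $(b_n)$ is norm bounded. In setting~(i) so is $(a_n)$,
    by~\eqref{eq:rho} or because $F$ is a Banach lattice, and the
    Banach--Alaoglu theorem applies. In setting~(ii), such a sequence $(a_n)$
    in $F$ has a weak${}^*$ cluster point in $F''$. This point lies between $0$
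    and $b$, and thus in the ideal $F$. The claim carries over to $Y$ since $S$
    is positive and a weak homeomorphism.

    \emph{Step 2: The modulus.}
    Let $y \in E$. Then $\pm y$ has upper bounds $u \in E$, and each of them
    satisfies
    \[
        \pm JR_n y \le J \modulus{R_n y} \le JR_n u.
    \]
    By Step~1, $(J\modulus{R_n y})$ has a cluster point $m \in Y_+$. We get
    $\pm y \le m \le u$ for all such $u$, so $m$ is the modulus of $y$.

    \emph{Step 3: The ideal.}
    Assume that $R_nJf \to f$ for all $f \in F$. If $0 \le y \le Jf$, then
    $0 \le R_n y \le R_n J f$, so $(R_n y)$ has a cluster point $g$, and
    $Jg = \lim JR_n y = y$. Now $\modulus{y} \le \modulus{Jf}$ implies
    $0 \le y^\pm \le J\modulus{f}$ and hence $y \in JF$. So $JF$ is a lattice
    ideal. Finally, $Jf \ge 0$ implies $f = \lim R_nJf \ge 0$. Thus $J$ is an
    order isomorphism onto a sublattice, and it therefore preserves moduli.
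\end{proof}

\section{Sobolev spaces of negative order and Radon measures}
\label{section:sobolev}

Fix integers $d,k \ge 1$, numbers $p,q \in (1,\infty)$ with
$\frac1p + \frac1q = 1$, and a non-empty open set $\Omega \subseteq \bbR^d$.
Let $X := W^{k,q}_0(\Omega)$ be the closure of $\calD := C_c^\infty(\Omega)$ in
$W^{k,q}(\Omega)$, ordered pointwise almost everywhere, and let
$W^{-k,p}(\Omega) := X'$ carry the dual cone. For $\Omega = \bbR^d$ one has
$X = W^{k,q}(\bbR^d)$, and it is classical that $X_+$ is generating, cf.\
\cite{PS}. Indeed, convolution with the Bessel kernel $G_k \ge 0$ maps
$L^q(\bbR^d)$ onto $W^{k,q}(\bbR^d)$ \cite[Chapter~V, Theorem~3]{Stein}, and
$G_k * g = G_k * g^+ - G_k * g^-$.

Let $\calM(\Omega)$ be the space of real Radon measures, i.e., of differences of
positive linear functionals on $C_c(\Omega)$. We use two textbook facts.
\begin{enumerate}[\upshape (M1)]
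    \item
    $\calM(\Omega)$ is a vector lattice whose modulus is the total variation.
    By the Radon--Nikodym theorem, $g \mapsto g \dx x$ is a lattice
    homomorphism of $L^p(\Omega)$ onto a lattice ideal of $\calM(\Omega)$
    \cite[Chapters~III and~V]{Bourbaki}.

    \item
    Every positive distribution is a positive Radon measure, and a Radon
    measure is determined by its values on $\calD$
    \cite[Theorems~2.1.6 and~2.1.7]{Hoermander}.
\end{enumerate}
By (M2) and the density of $\calD$ in $X$, we may regard $\linSpan(X'_+)$ as a
vector subspace of $\calM(\Omega)$. The following result contains
\cite[Theorems~3.1 and~3.2]{AGS}.

\begin{theorem}
    \label{thm:sobolev}
    Let $\Omega = \bbR^d$ or, more generally, let $\Omega$ be any non-empty
    open set such that $W^{k,q}_0(\Omega)$ has a generating cone. Put
    $E := \linSpan(W^{-k,p}(\Omega)_+)$.
    \begin{enumerate}[\upshape (a)]
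        \item
        $E$ is a lattice ideal in $\calM(\Omega)$, and its order is the one
        induced by $\calM(\Omega)$.

        \item
        An equivalent norm makes $E$ a KB-space.

        \item
        The canonical embedding of $L^p(\Omega)$ into $E$ is a lattice
        homomorphism onto a lattice ideal.
    \end{enumerate}
\end{theorem}

The theorem rests on the following lemma.

\begin{lemma}
    \label{lem:solid}
    Let $X_+$ be generating and let $0 \le \nu \le \mu$ in $\calM(\Omega)$. If
    $\mu \in X'_+$, then $\nu \in X'_+$.
\end{lemma}

\begin{proof}
    We claim that
    \begin{equation}
        \label{eq:key}
        \int f \dx\nu \le \duality{\mu}{u}
        \qquad \text{whenever } f \in \calD,\ u \in X_+, \text{ and } f \le u.
    \end{equation}
    Choose a smooth function $\theta \colon \bbR \to [0,1]$ that is $0$ on
    $(-\infty,0]$ and $1$ on $[1,\infty)$. The test functions
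    $g_n := f \, \theta(nf)$ satisfy $0 \le g_n \le f^+ \le u$ and converge
    uniformly to $f^+ \in C_c(\Omega)$. Hence
    \[
        \int f \dx\nu
        \le \int f^+ \dx\mu
        = \lim_{n \to \infty} \duality{\mu}{g_n}
        \le \duality{\mu}{u},
    \]
    as claimed.

    Applying~\eqref{eq:key} to $\pm f$ and a majorant from~\eqref{eq:majorant}
    gives $\modulus{\int f \dx\nu} \le C \norm{\mu}_{X'} \norm{f}_X$ for all
    $f \in \calD$. So $\nu$ defines an element of $X'$.

    To see that this element is positive, let $v \in X_+$ and take
    $f_n \in \calD$ with $f_n \to v$ in $X$. By~\eqref{eq:majorant} there are
    $u_n \in X_+$ with $u_n \to 0$ and $u_n \ge v - f_n \ge -f_n$.
    Now~\eqref{eq:key} yields $-\duality{\nu}{f_n} \le \duality{\mu}{u_n}$, and
    in the limit $\duality{\nu}{v} \ge 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
    (a)
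    Let $\mu_1,\mu_2 \in X'_+$ and let $\nu \in \calM(\Omega)$ satisfy
    $\modulus{\nu} \le \modulus{\mu_1 - \mu_2}$ in $\calM(\Omega)$. Then
    $0 \le \nu^\pm \le \mu_1 + \mu_2$, so $\nu^\pm \in X'_+$ by
    Lemma~\ref{lem:solid}. Thus $\nu \in E$, and $E$ is a lattice ideal. The
    choice $\nu = \mu_1 - \mu_2$ shows that every element of $E$ which is
    positive as a measure belongs to $X'_+$. So the two orders agree.

    (b)
    By~(a), $E$ is a vector lattice. Since $X$ is reflexive,
    Proposition~\ref{prop:norm}(a) applies.

    (c)
    We have $L^p(\Omega)_+ \subseteq X'_+$ and hence
    $L^p(\Omega) \subseteq E$. By~(a) the lattice operations of $E$ are those
    of $\calM(\Omega)$, so the assertion follows from (M1).
\end{proof}

\begin{remark}
    \label{rem:necessary}
    The hypothesis on $\Omega$ cannot be weakened. If~(b) holds, then the cone
    $X'_+$ is normal, i.e., there is a constant $M$ such that
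    $\norm{\nu} \le M \norm{\mu}$ whenever $0 \le \nu \le \mu$ in $X'$. By
    And\^o's theorem, a closed cone in a Banach space is generating if its dual
    cone is normal \cite[Theorem~2.42]{AT}.
\end{remark}

\section{Extrapolation spaces and excessive vectors}
\label{section:extrapolation}

Now let $A$ generate a positive $C_0$-semigroup $(T(t))_{t \ge 0}$ on a Banach
lattice $X$. Completing $X$ in the norm $\norm{(\lambda - A)^{-1}x}$ gives the
\emph{extrapolation space} $X_{-1}$; different numbers $\lambda$ in the
resolvent set lead to equivalent norms \cite[Section~II.5]{EN}. As in
\cite{BJVW}, we write $X_{-1,+}$ for the closure of $X_+$ in $X_{-1}$. The next
theorem contains \cite[Theorem~4.1]{AGS}.

\begin{theorem}
    \label{thm:extrapolation}
    Let $X$ be Dedekind complete and put $E := \linSpan(X_{-1,+})$.
    \begin{enumerate}[\upshape (a)]
        \item
        An equivalent norm makes $E$ a Banach lattice. If $X$ has order
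        continuous norm or is a KB-space, then $E$ has the same property.

        \item
        If $X$ has order continuous norm, then its canonical embedding into $E$
        is a lattice homomorphism onto a lattice ideal.
    \end{enumerate}
\end{theorem}

We first move the problem into $X$. Subtracting a constant from $A$ changes
neither $X_{-1}$ nor $X_{-1,+}$, so we may assume that the semigroup is
exponentially stable. Then $-A^{-1} \colon x \mapsto \int_0^\infty T(s)x \dx s$
extends to an isomorphism $S \colon X_{-1} \to X$. For $z \in X_{-1}$ and
$t > 0$, put $z_t := \frac1t (Sz - T(t)Sz) \in X$. For $x \in X$ and
$z \in X_{-1}$ we have
\[
    x_t = \frac1t \int_0^t T(s)x \dx s
    \qquad \text{and} \qquad
    Sz_t = \frac1t \int_0^t T(s)Sz \dx s.
\]
Hence $x_t \to x$ in $X$ and $z_t \to z$ in $X_{-1}$ as $t \downarrow 0$. The
map $z \mapsto z_t$ is continuous from $X_{-1}$ to $X$ and leaves $X_+$
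invariant, so we obtain
\begin{equation}
    \label{eq:cone}
    z \in X_{-1,+}
    \quad \Longleftrightarrow \quad
    z_t \in X_+ \text{ for all } t > 0.
\end{equation}
In particular, $X \cap X_{-1,+} = X_+$. Moreover, \eqref{eq:cone} says that $S$
maps $X_{-1,+}$ onto the set of \emph{excessive} vectors
\[
    K := \{u \in X : T(t)u \le u \text{ for all } t \ge 0\}.
\]
Letting $t \to \infty$ shows that $K \subseteq X_+$. So $X_{-1,+}$ is a cone and
$S$ is positive.

For Markov semigroups it is classical that excessive functions form a lattice in
the order defined by their own cone, the \emph{specific order}; see \cite{BBC}.
The following lemma is a Banach lattice version of this. Its proof is modelled
on the arguments with reduced functions in that theory, which are associated
with Mokobodzki.

\begin{lemma}
    \label{lem:excessive}
    Let $X$ be Dedekind complete, let $v \in K - K$, and put
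    $U := \{w \in X : w + v \in K \text{ and } w - v \in K\}$. Then
    $m := \inf U$ exists in $X$, belongs to $U$, and satisfies $w - m \in K$
    for every $w \in U$.
\end{lemma}

\begin{proof}
    All inequalities, infima, and suprema refer to the order of $X$. Every
    non-empty subset of $K \subseteq X_+$ has an infimum, which lies in $K$
    because the operators $T(t)$ are positive. Since
    $\emptyset \ne U \subseteq K$, the vector $m \ge 0$ exists, and
    $m \pm v = \inf(U \pm v) \in K$. So $m \in U$.

    Let $w \in U$ and $h := w - m$. As $T(t)h \le T(t)w \le w$, we can define
    $\bar h := \sup_{t \ge 0} T(t)h$. It suffices to show that
    $w - \bar h \in U$. For then $m \le w - \bar h$, i.e., $\bar h \le h$,
    which means that $h \in K$.

    Let $a$ be either of the vectors $w \pm v$, so that $a \in K$ and
    $a - h \in K$. We have to show that
    $c := a - \bar h = \inf_{t \ge 0} (a - T(t)h)$ lies in $K$. For
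    $s,t \ge 0$,
    \begin{align*}
        T(s)c &\le T(s)\big(a - T(t-s)h\big) \le a - T(t)h
            && \text{if } s \le t, \\
        T(s)c &\le T(s)(a-h) \le T(t)(a-h) \le a - T(t)h
            && \text{if } s \ge t.
    \end{align*}
    Taking the infimum over $t$ gives $T(s)c \le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extrapolation}]
    (a)
    Let $z \in E$ and apply Lemma~\ref{lem:excessive} to $v := Sz$. The upper
    bounds of $\pm z$ form the set $S^{-1}U$, and $S^{-1}m$ is the least of
    them. So $E$ is a vector lattice and Proposition~\ref{prop:norm}(b)
    applies.

    (b)
    Let $x \in X_+$ and $0 \le z \le x$ in $X_{-1}$. We give a direct proof
    that $z \in X$, a fact due to \cite{AGPS}. By~\eqref{eq:cone} we have
    $0 \le z_t \le x_t$, and hence, with lattice operations taken in $X$,
    \[
        0 \le z_t - z_t \wedge x = (z_t - x)^+ \le \modulus{x_t - x} \to 0.
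    \]
    So $z_t \wedge x \to z$ in $X_{-1}$. These vectors belong to the order
    interval $[0,x]$ of $X$, which is weakly compact and therefore closed in
    $X_{-1}$. Thus $z \in X$.

    If now $z \in E$ and $x \in X$ satisfy $\modulus{z}_E \le \modulus{x}_E$,
    then $0 \le z^\pm \le \modulus{x}_X$ in $E$, so $z \in X$. Hence $X$ is a
    lattice ideal, and in particular a sublattice, of $E$. Since
    $X \cap X_{-1,+} = X_+$, the two moduli agree on $X$.
\end{proof}

\section{Outlook}

By Theorem~\ref{thm:sobolev} and Remark~\ref{rem:necessary}, the cone of
$W^{-k,p}(\Omega)$ spans a Banach lattice precisely when the cone of
$W^{k,q}_0(\Omega)$ is generating. What remains on domains is therefore exactly
the question of when the latter holds, which is raised in
\cite[Open Problem~3.7]{AGS}. This question was studied earlier by Ancona
\cite{Ancona}, in particular for Lipschitz domains, and by Wannebo in connection
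with Hardy inequalities; see \cite[Sections~1 and~5]{Wannebo} for an account of
both. Every sufficient condition of this kind can now be combined with
Theorem~\ref{thm:sobolev}, with no further requirement on the boundary.

Theorem~\ref{thm:extrapolation}(a) shows that extrapolation spaces do not need
order continuity for the lattice property. Its proof uses the semigroup law,
however, so it does not address the general setting of
\cite[Open Problems~5.1]{AGS}.

\begin{thebibliography}{99}

\bibitem{AH}
D.~R. Adams and L.~I. Hedberg.
\emph{Function Spaces and Potential Theory}. Springer, 1996.

\bibitem{AT}
C.~D. Aliprantis and R.~Tourky.
\emph{Cones and Duality}. American Mathematical Society, 2007.

\bibitem{Ancona}
A.~Ancona.
Une propriété des espaces de Sobolev.
\emph{C. R. Acad. Sci. Paris Sér. I Math.}, 292:477--480, 1981.

\bibitem{AN}
W.~Arendt and R.~Nittka.
Equivalent complete norms and positivity.
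\emph{Arch. Math.}, 92:414--427, 2009.

\bibitem{AGPS}
S.~Arora, J.~Glück, L.~Paunonen, and F.~L. Schwenninger.
Limit-case admissibility for positive infinite-dimensional systems.
arXiv:2404.01275.

\bibitem{AGS}
S.~Arora, J.~Glück, and F.~L. Schwenninger.
The lattice structure of negative Sobolev and extrapolation spaces.
arXiv:2404.02116.

\bibitem{AP}
H.~Attouch and C.~Picard.
Problèmes variationnels et théorie du potentiel non linéaire.
\emph{Ann. Fac. Sci. Toulouse Math. (5)}, 1:89--136, 1979.

\bibitem{BJVW}
A.~Bátkai, B.~Jacob, J.~Voigt, and J.~Wintermayr.
Perturbations of positive semigroups on AM-spaces.
\emph{Semigroup Forum}, 96:333--347, 2018.

\bibitem{BBC}
N.~Boboc, Gh.~Bucur, and A.~Cornea.
\emph{Order and Convexity in Potential Theory: H-Cones}.
Lecture Notes in Mathematics 853. Springer, 1981.

\bibitem{Bourbaki}
N.~Bourbaki.
\emph{Integration I. Chapters 1--6}. Springer, 2004.

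\bibitem{EN}
K.-J. Engel and R.~Nagel.
\emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem{FP}
D.~Feyel and A.~de~La~Pradelle.
Topologies fines et compactifications associées à certains espaces de Dirichlet.
\emph{Ann. Inst. Fourier}, 27(4):121--146, 1977.

\bibitem{Hoermander}
L.~Hörmander.
\emph{The Analysis of Linear Partial Differential Operators I}.
Second edition. Springer, 1990.

\bibitem{MN}
P.~Meyer-Nieberg.
\emph{Banach Lattices}. Springer, 1991.

\bibitem{PS}
A.~C. Ponce and D.~Spector.
A decomposition by non-negative functions in the Sobolev space $W^{k,1}$.
\emph{Indiana Univ. Math. J.}, 69:151--169, 2020.

\bibitem{Stein}
E.~M. Stein.
\emph{Singular Integrals and Differentiability Properties of Functions}.
Princeton University Press, 1970.

\bibitem{Wannebo}
A.~Wannebo.
Hardy and Hardy PDO type inequalities in domains. Part~I.
arXiv:math/0401253.

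\end{thebibliography}

\end{document}
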